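# Sharp well-posedness thresholds for the active vector system between 3D Euler and electron MHD

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chae and Jeong proved that the active vector system with multiplier $\Lambda^{-a}$, $1\le a\le2$, is locally well-posed in $H^s(\mathbb R^3)$ for $s>5/2$, and conjectured ill-posedness for $0<a<1$. We show that, for $0\le a\le 2$ and $s>1$, the system is well-posed in $H^s$ if and only if $a\ge1$ and $s>7/2-a$. For $a\geq 1$ we also obtain well-posedness in the critical Besov space and a scale-invariant Beale–Kato–Majda criterion. For $a<1$ and $s>7/2-a$, generic $H^s$ data have no local $H^s$ solution. This persists under dissipation $\Lambda^b$ with $b<1-a$, and holds within an open set of data when $b=1-a$.

## 1. Introduction

Let $\Lambda=(-\Delta)^{1/2}$, $\Gamma=\gamma(\Lambda)$ and $\nu,b\ge0$. On $\mathbb R^3$ we study
$$
\partial_tB+V\cdot\nabla B-B\cdot\nabla V+\nu\Lambda^bB=0,\qquad V=V[B]:=-\nabla\times\Gamma B,\qquad \nabla\cdot B=0. \tag{1}
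$$
The nonlinearity equals $-\nabla\times(V\times B)$. For $\nu=0$, the choice $\Gamma=\Lambda^{-2}$ gives the Euler equations, and $\Gamma=1$ gives electron MHD.

### 1.1. Previous results

Chae and Jeong [1, Theorem A] treated $\nu=0$ and decreasing symbols lying between $\rho^{-2}$ and $\rho^{-1}$. They proved existence and uniqueness in $H^s$ for $s>5/2$, and continuation as long as $\int\|B\|_{\mathcal Y^1}dt<\infty$, where $\|B\|_{\mathcal Y^1}=\int(1+|\xi|)|\hat B|\,d\xi$. Their Theorem B gives local well-posedness for $\Gamma=\Lambda^{-a}$, $0\le a<1$, $\nu>0$, $b>1-a$ and $s>7/2-a$. They conjectured that both restrictions $a\ge1$ and $b>1-a$ are sharp.

The other closest results I know are the following.

* For $1<a<2$, Chae, Choi and Jeong [2] proved uniqueness of integrable Lipschitz solutions, and existence in that class for axisymmetric data without swirl. They restate ill-posedness for $a<1$ as an open problem.
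* Wu [3] proved well-posedness in $H^{7/2-a-b}$ under strong dissipation: $|a|<1/2$ and $2-2a<b<5/2-a$.
* For $a=0$, Jeong and Oh proved ill-posedness on domains with a periodic direction, allowing dissipation with $b<1$ [4]. They also constructed data in $H^s(\mathbb R^3)$, $s>7/2$, with no solution when $\nu=0$ [5]. The case $a=0$, $b=1$ is listed as open in [6].
* For the Euler equations, counterparts of Theorems 1 and 3 below are known [7, 8, 9, 10].

For $0<a<1$ the generalized SQG equation contained in (1) is well-posed [11], so ill-posedness cannot be inherited from it.

### 1.2. New results

For $0\le a\le2$ put $s_a=7/2-a$. We say that $\gamma$ satisfies $(H_a)$ if it is real, belongs to $C^1(0,\infty)$, and
$$
|\gamma(\rho)|\le C\rho^{-2}\quad(\rho\le1),\qquad |\gamma(\rho)|+\rho|\gamma'(\rho)|\le C\rho^{-a}\quad(\rho\ge1).
$$
The symbols in [1, Theorem A] satisfy $(H_1)$. We write $\mathcal B^s_{p,q}$ for Besov spaces and $H^s_\sigma$ for the real divergence-free fields in $H^s$.

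**Theorem 1 (well-posedness).** *Let $\nu=0$ and assume $(H_a)$ with $1\le a\le2$. Let $X=\mathcal B^{s_a}_{2,1}$, and let $Y$ be either $X$ or $H^s$ with $s>s_a$.*

*(i) Every divergence-free $B_0\in Y$ has a solution $B\in C([0,T];Y)$ with $T=c/\|B_0\|_X$ and $\|B(t)\|_Y\le C\|B_0\|_Y$. It is unique in $L^\infty(0,T;X)$ and depends continuously on $B_0$ in $Y$.*

*(ii) If $s>s_a$ and the maximal existence time $T^*$ in $H^s$ is finite, then*
$$
\int_0^{T^*}\mathcal N\,dt=\infty,\qquad \mathcal N:=\|\nabla V\|_{\dot{\mathcal B}^0_{\infty,\infty}}+\|B\|_{\dot{\mathcal B}^{2-a}_{\infty,\infty}}.
$$

Since $\mathcal N\lesssim\|B\|_{\mathcal Y^1}$, this contains [1, Theorem A]. It lowers the required regularity by $a-1$ derivatives and needs no sign, monotonicity or lower bound on $\gamma$. For $\Gamma=\Lambda^{-a}$ the two terms of $\mathcal N$ are comparable, because $\nabla\times V=-\Lambda^{2-a}B$. In particular, $\int\|\nabla\times V\|_\infty dt$ then controls blow-up.

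Call $\gamma$ **regular** if it satisfies $(H_0)$, is smooth and positive on $[1,\infty)$, and there
$$
-2\gamma\le\rho\gamma'\le0,\qquad |\gamma^{(k)}|\le C_k\rho^{-k}\gamma\quad(k\geq 1).
$$
Let $A_0=\operatorname{diag}(-1,-1,2)$. For $s>5/2$, let $\mathcal U_\nu\subset H^s_\sigma$ be the set of $B_0$ for which there are $x_0$ and $\kappa>2\nu$ with
$$
B_0(x_0)=0,\qquad |\nabla B_0(x_0)-\kappa A_0|<\kappa/16 .
$$
Here $(\nabla B)_{ij}=\partial_jB^i$, and matrices carry the operator norm.

**Theorem 2 (generic nonexistence).** *Let $\gamma$ be regular and satisfy $(H_a)$ with $0\le a<1$, and let $s>s_a$. Let $\mathcal E\subset H^s_\sigma$ be the set of data for which (1) has a solution in $L^\infty(0,T;H^s)$ for some $T>0$. If $\nu=0$, set $b=0$.*

*(i) If $\sup_{\rho\ge1}\rho^{1-b}\gamma(\rho)=\infty$, then $\mathcal E$ is meagre in $H^s_\sigma$.*

*(ii) If $\Gamma=\Lambda^{-a}$, $\nu>0$ and $b=1-a$, then $\mathcal U_\nu$ is open and nonempty, and $\mathcal E\cap\mathcal U_\nu$ is meagre.*

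By Baire's theorem, data with no solution are dense in $H^s_\sigma$ in case (i), and dense in $\mathcal U_\nu$ in case (ii). This proves both sharpness conjectures of [1]. Part (i) applies even to $\gamma=\rho^{-1}\log\log(100+\rho)$, for every $s>5/2$. Part (ii) includes electron MHD with resistivity $(-\Delta)^{1/2}$.

**Theorem 3 (norm inflation).** *Let $\nu=0$, $\Gamma=\Lambda^{-a}$, $1\le a\le2$ and $1<s\le s_a$. For every $\varepsilon>0$ there are a divergence-free $B_0\in C_c^\infty$ and $t_*\in(0,\varepsilon)$ such that the solution is smooth on $[0,t_*]$ and*
$$
\|B_0\|_{H^s}<\varepsilon,\qquad \|B(t_*)\|_{H^s}>1/\varepsilon .
$$

Say that (1) is *well-posed in $H^s$* if each bounded subset of $H^s_\sigma$ admits a continuous solution map with bounded range in some $C([0,T];H^s)$, and these solutions retain any higher Sobolev regularity of their data.

**Corollary.** *Let $\nu=0$.*

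*(a) For $\Gamma=\Lambda^{-a}$, $0\le a\le2$ and $s>1$, (1) is well-posed in $H^s$ if and only if $a\ge1$ and $s>7/2-a$.*

*(b) For regular $\gamma$ and $s>7/2$, (1) is well-posed in $H^s$ if and only if $\sup_{\rho\ge1}\rho\gamma(\rho)<\infty$.*

*Proof.* Sufficiency is Theorem 1. Necessity in (b) is Theorem 2(i). Necessity in (a) follows from Theorem 2(i) in $H^{\max(s,4)}$ if $a<1$, and from Theorem 3 and uniqueness of smooth solutions if $a\ge1$. ∎

I make no claim for $s\le1$, and Theorem 2 does not assert nonexistence for $H^\infty$ data.

### 1.3. Methods

Theorem 1 uses Tao's frequency envelopes and a logarithmic inequality as in [8]. Theorem 3 follows the strategy of Bourgain and Li [9]: create a large Lagrangian deformation, then add an oscillation.

Theorem 2 borrows from Jeong and Oh [4] the idea of combining an energy bound for perturbations with frequency growth where the field vanishes. In place of their wave packets and symmetric backgrounds, it uses a virial inequality. Near a hyperbolic zero of $B$, a microlocal piece of $\int V[w]\cdot w$ grows exponentially for a suitable perturbation $w$. This is a positive commutator argument in the spirit of Mourre and Melrose. It works on every $H^s$ background with such a zero, which makes a Baire argument possible.

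## 2. Preliminaries

We write $\|\cdot\|$ for the $L^2$ norm and the $L^2$ operator norm, $\|\cdot\|_p$ for the $L^p$ norm, and $D=-i\nabla$. For $j\in\mathbb Z$, $\Delta_j$ is a Littlewood–Paley projection with real radial symbol supported in $2^{j-1}\le|\xi|\le2^{j+1}$. We put $f_j=\Delta_jf$ and $f_{<j}=\sum_{k<j}f_k$. Outside sums and estimates indexed by frequency, $B_0$ denotes the initial datum.

**Lemma 4.** *(a) Let $f\in L^\infty$ be scalar with spectrum in $\{|\xi|\le R\}$. Let $M$ be a matrix symbol with $|M(\xi)-M(\eta)|\le\omega$ whenever $|\xi-\eta|\le R$. Then $\|[M(D),f]\|\le C\omega\|f\|_\infty$.*

*(b) Let $U$ be Lipschitz and divergence-free, and let $Q=q(D/\lambda)$ with $q\in C_c^\infty$ have convolution kernel $\mathcal K_\lambda$. Then $[Q,U\cdot\nabla]$ has kernel $\nabla\mathcal K_\lambda(x-y)\cdot(U(y)-U(x))$, and its norm is at most $C_q\|\nabla U\|_\infty$.*

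*Proof.* Part (a) is a form of the operator Bernstein inequality. Tile frequency space by cubes $I$ of side $2R$, with centres $\xi_I$ and projections $\Pi_I$. The block $\Pi_I[M(D),f]\Pi_{I'}$ vanishes unless $I$ and $I'$ touch. If they touch, replace $M$ by $M-M(\xi_I)$, which is $O(\omega)$ on $I\cup I'$. The block therefore has norm $O(\omega\|f\|_\infty)$. Each cube touches 27 cubes, so orthogonality gives (a).

Part (b) follows by integration by parts and Young's inequality. ∎

Under $(H_a)$ and for $s\ge s_a$, Cauchy–Schwarz and Plancherel give
$$
\|\widehat{V[B]}\|_{1}+\|\nabla V[B]\|_{H^{s+a-2}}\lesssim\|B\|_{H^s}. \tag{2}
$$
Hence a distributional solution in $L^\infty(0,T;H^s)$ is Lipschitz in time with values in a negative Sobolev space. It is therefore weakly continuous in $H^s$.

**Lemma 5.** *Let $s\ge s_a$. A sequence of solutions bounded in $L^\infty(0,T;H^s)$ has a subsequence converging weakly in $H^s$, for every $t$, to a solution. When $\nu=0$, the same holds for solutions of the Friedrichs systems*
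$$
\partial_tB^n=\mathbf 1_{|D|\le n}\nabla\times(V[B^n]\times B^n),\qquad B^n(0)=\mathbf 1_{|D|\le n}B_0 .
$$

*Proof.* Arzelà–Ascoli gives a subsequence with $B^n(t)\rightharpoonup B(t)$ for every $t$. By (2), $V[B^n]\to V[B]$ pointwise and boundedly. Thus $V[B^n]\times B^n\rightharpoonup V[B]\times B$ in $L^2$ for every $t$, and we can pass to the limit in the time-integrated equation. ∎

If $B$ and $\bar B$ are solutions, then $w=B-\bar B$ satisfies, with $V=V[B]$,
$$
\partial_tw+V\cdot\nabla w-w\cdot\nabla V+\nu\Lambda^bw=\bar B\cdot\nabla V[w]-V[w]\cdot\nabla\bar B. \tag{3}
$$

## 3. Proof of Theorem 1

Put
$$
\alpha_k=\|\nabla V_k\|_\infty+2^{k(2-a)}\|B_k\|_\infty,\qquad \mathcal A=\sum_{k\in\mathbb Z}\alpha_k .
$$
Bernstein's inequality gives
$$
\alpha_k\lesssim2^{3k/2}\|B_k\|\quad(k\le0),\qquad \alpha_k\lesssim2^{ks_a}\|B_k\|\quad(k\ge0). \tag{4}
$$
Thus $\|\nabla V\|_\infty\le\mathcal A\lesssim\|B\|_X$. Let $\beta_0=\|B\|$, let $\beta_j=\|B_j\|$ for $j\ge1$, and let $\Sigma_j=\sum_{l\ge\max(0,j-4)}\beta_l$.

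**Lemma 6.** *Solutions in $L^\infty_tX$, and solutions of the Friedrichs systems, satisfy $|\frac d{dt}\beta_j^2|\lesssim\mathcal A\,\Sigma_j^2$ for all $j\ge0$.*

*Proof.* The Friedrichs projection disappears on pairing with $B$ or $\Delta_j^2B$, so the two cases are identical. The case $j=0$ is immediate.

For $j\ge1$ write $B=L+H$ with $L=B_{<j-4}$. Then $\Delta_jH=B_j$ and $\|H\|\lesssim\Sigma_j$. Since $\nabla\cdot V=0$, Lemma 4(b) gives
$$
|\langle\Delta_j(H\cdot\nabla V-V\cdot\nabla H),B_j\rangle|
=|\langle\Delta_j(H\cdot\nabla V)-[\Delta_j,V\cdot\nabla]H,B_j\rangle|\lesssim\mathcal A\Sigma_j^2 .
$$

In the terms containing $L$ we may replace $V$ by $V[\tilde B]$, where $\tilde B=\sum_{|l-j|\le2}B_l$. Because $a\ge1$,
$$
2^{j(1-a)}\sum_{k<j}2^k\|B_k\|_\infty\le\mathcal A. \tag{5}
$$
This gives $\|V[\tilde B]\cdot\nabla L\|\lesssim\mathcal A\Sigma_j$.

The remaining term is $\sum_i\langle PL^iQ_i\tilde B,\tilde B\rangle$. Here $P=\Delta_j^2$, and $Q_i$ is the multiplier $\partial_iV[\cdot]$, smoothly cut off to $|\xi|\sim2^j$. The operator $Q_i$ is skew-adjoint and commutes with $P$, so
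$$
PL^iQ_i+(PL^iQ_i)^*=[P,L^i]Q_i-[Q_i,L^i]P. \tag{6}
$$
The symbols of $P$ and $Q_i$ have Lipschitz constants $O(2^{-j})$ and $O(2^{j(1-a)})$, and $\|Q_i\|\lesssim2^{j(2-a)}$. Apply Lemma 4(a) to each block $B_k^i$ of $L^i$. By (5), the operator (6) has norm $O(\mathcal A)$. ∎

**Frequency envelopes.** For $\sigma\ge s_a$ and $j\geq 0$ define
$$
e_j=\sup_{l\ge0}2^{-|j-l|}2^{\sigma l}\beta_l .
$$
Then $\|(e_j)\|_{\ell^r}\simeq\|B\|_{\mathcal B^\sigma_{2,r}}$ and $2^{-|j-l|}e_l\le e_j$. Also $2^{\sigma l}\Sigma_l\lesssim e_l$, because $\sigma>1$. For solutions bounded in $X\cap H^\sigma$, Lemma 6 yields $e_j(t)^2\le e_j(0)^2+C\int_0^t\mathcal Ae_j^2$. Hence
$$
e_j(t)\le e_j(0)\exp\Big(C_\sigma\int_0^t\mathcal A\Big). \tag{7}
$$

**Existence.** Each Friedrichs system is a locally Lipschitz ODE in the divergence-free $L^2$ fields with spectrum in $\{|\xi|\le n\}$. Use (7) with $\sigma=s_a$, together with $\mathcal A\lesssim\|B\|_X$. A continuity argument gives $\|B^n(t)\|_X\le C\|B_0\|_X$ up to $T=c/\|B_0\|_X$. Then (7) gives the bound in $Y$.

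Lemma 5 produces a solution with the same bounds. It is continuous in $L^2$, and by (7) its high-frequency tails in $Y$ are small uniformly in time. So $B\in C([0,T];Y)$.

**Uniqueness and continuous dependence.** We estimate (3) in $L^2$. Let $M_i$ be the symbol of $\partial_iV[\cdot]$. For $R\ge1$ and $|\xi-\eta|\le R$ we have $|M_i(\xi)-M_i(\eta)|\lesssim R^{2-a}$. Indeed, use the size of $M_i$ if $|\xi|\le2R$, and its gradient otherwise. Skew-adjointness and Lemma 4(a) give
$$
2|\langle\bar B\cdot\nabla V[w],w\rangle|=\Big|\sum_i\langle[\bar B^i,M_i(D)]w,w\rangle\Big|
\lesssim\Big(\|\bar B_{<0}\|_\infty+\sum_{k\ge0}2^{k(2-a)}\|\bar B_k\|_\infty\Big)\|w\|^2 .
$$
The bracket is $O(\|\bar B\|_X)$.

The part of $V[w]$ with $|\xi|\le1$ is $O(\|w\|)$ in $L^\infty$. The rest is $O(\|w\|)$ in $H^{a-1}\subset L^p$, where $\frac1p=\frac12-\frac{a-1}3$. Moreover $\nabla\bar B\in\mathcal B^{5/2-a}_{2,1}\subset L^2\cap L^{3/(a-1)}$. Hence $\|V[w]\cdot\nabla\bar B\|\lesssim\|\bar B\|_X\|w\|$, and
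$$
\tfrac d{dt}\|w\|^2\lesssim(\|B\|_X+\|\bar B\|_X)\|w\|^2 .
$$
This proves uniqueness.

If data converge in $Y$, the solutions converge in $C_tL^2$ on a common time interval. The initial envelopes converge in $\ell^1$ (if $Y=X$) or in $\ell^2$ (if $Y=H^s$). By (7) the tails of the solutions are then uniformly small, so the convergence holds in $C_tY$.

**Continuation.** Let $\delta=\min(3/2,s-s_a)$. By (4), $\mathcal A\le(2J+1)\mathcal N+C2^{-\delta J}\|B\|_{H^s}$ for every $J\in\mathbb N$. With $y=\log(e+\|B\|_{H^s})$, this gives $\mathcal A\lesssim1+\mathcal Ny$. By (7),
$$
y(t)\le y(0)+C+C\int_0^t(1+\mathcal Ny).
$$
If $\int_0^{T^*}\mathcal N<\infty$, then $y$ stays bounded, and (i) extends the solution past $T^*$. ∎

## 4. Proof of Theorem 2

In this section $s>5/2$ and $b\le1$.

### 4.1. An energy estimate for differences

Put $\gamma_*(\xi)=\gamma(\max(1,|\xi|))$, $h=\gamma_*^{1/2}$ and $G=-\nabla\times\gamma_*(D)$. Let $B,\bar B$ be solutions on $[0,1/N]$ with $H^s$ norms at most $N$.

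The field $V[w]-Gw$ has spectrum in the unit ball. Its $L^\infty$ norm, and the $L^2$ norm of its gradient, are $O(\|\mathbf 1_{|D|\le1}w\|)$. So (3) becomes
$$
\partial_tw+V\cdot\nabla w-w\cdot\nabla V+\nu\Lambda^bw=\nabla\times(Gw\times\bar B)+f,\qquad \|f\|\le C_N\|\mathbf 1_{|D|\le1}w\|. \tag{8}
$$
All terms belong to $L^\infty_tL^2$.

**Lemma 7.** *We have $\|h(D)w(t)\|\le C_N\|h(D)w(0)\|$ for $0\le t\le1/N$.*

*Proof.* Pair (8) with $\gamma_*(D)w$. The curl term gives $-\langle Gw\times\bar B,Gw\rangle=0$. The dissipation has a good sign, and $\|h(D)f\|\lesssim\|h(D)w\|$. It remains to bound $[h(D),V\cdot\nabla]w$ and $h(D)(w\cdot\nabla V)$ by $C_N\|h(D)w\|$.

As functions of $|\xi|$, $h$ is nonincreasing and $\max(1,|\xi|)h$ is nondecreasing. Also $|\nabla h|\le h/|\xi|$. Therefore
$$
\frac{h(\xi)}{h(\eta)}+\frac{|h(\xi)-h(\eta)|\,|\eta|}{h(\eta)\,|\xi-\eta|}\lesssim1+\frac{\langle\eta\rangle}{\langle\xi\rangle}.
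$$
For the second term, use the gradient bound if $|\xi-\eta|\le|\eta|/2$, and the bound on the first term otherwise.

Define $F$ by $\hat F=|\xi||\hat V|$. Viewed as operators acting on $h(D)w$, both expressions have Fourier kernels bounded by
$$
C\big(1+\langle\eta\rangle/\langle\xi\rangle\big)\hat F(\xi-\eta).
$$
By (2), $F$ is bounded in $H^{s+a-2}$, and $s+a-2>3/2$. Multiplication by $F$ is thus bounded on $L^2$ and $H^1$, and by duality on $H^{-1}$. The bounds on $L^2$ and $H^{-1}$ say exactly that this kernel defines a bounded operator on $L^2$. Gronwall's inequality finishes the proof. ∎

### 4.2. The Baire reduction

For $N\in\mathbb N$, let $\mathcal E_N$ be the set of data having a solution on $[0,1/N]$ with $H^s$ norm at most $N$. Then $\mathcal E=\bigcup_N\mathcal E_N$, and each $\mathcal E_N$ is closed by Lemma 5.

Each $\mathcal U_\nu$ is open, because $H^s\subset C^1$ and nondegenerate zeros persist under small $C^1$ perturbations. Since $\nabla\times(A_0x\times x)=3A_0x$, there is a divergence-free $C_c^\infty$ field equal to $A_0x$ near $0$. Its large multiples lie in $\mathcal U_\nu$. Adding a small multiple of a distant translate of it to an arbitrary divergence-free $C_c^\infty$ field shows that $\mathcal U_0$ is dense.

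Put $\mathcal U=\mathcal U_0$ in case (i) and $\mathcal U=\mathcal U_\nu$ in case (ii). It suffices to prove the following.

**Proposition 8.** *No point of $\mathcal U$ is an interior point of $\mathcal E_N$.*

Indeed, in case (i) the closed set $\mathcal E_N$ then has empty interior. In case (ii), $\mathcal E_N\cap\mathcal U$ lies in the nowhere dense set $\partial\mathcal E_N$.

Suppose that $\bar B_0\in\mathcal U$ is interior to $\mathcal E_N$, and let $\bar B$ be a corresponding solution. Translate so that $x_0=0$, and put $A=\nabla\bar B_0(0)$. We derive a contradiction in §§4.3–4.6.

### 4.3. The perturbation

In case (i), choose $\lambda=\lambda_n\to\infty$ such that $\rho^{1-b}\gamma(\rho)$ attains its maximum over $[1,\lambda]$ at $\lambda$, and these maxima tend to infinity. In case (ii), take $\lambda_n=n$.

Put $m=\lambda\gamma(\lambda)$. Then $m\to\infty$ and $m\lesssim\lambda$. Moreover $\lambda^b/m\to0$ in case (i), and $\lambda^b/m=1$ in case (ii).

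The self-adjoint operator $\mathsf G=G/m$ has symbol $-\mu(\xi)\,i\frac{\xi}{|\xi|}\times$, where $\mu=|\xi|\gamma_*/m$. By the choice of $\lambda$ and the regularity of $\gamma$,
$$
\mu(\xi)\le1\quad(|\xi|\le\lambda),\qquad \lambda/|\xi|\le\mu(\xi)\le|\xi|/\lambda\quad(|\xi|\ge\lambda). \tag{9}
$$

Write $\xi=(\xi',\xi_3)$. Fix a real Schwartz field $W$ with
$$
\|W\|=1,\qquad -\nabla\times W=\Lambda W,\qquad \operatorname{supp}\hat W\subset\{|\xi_3|>2,\ |\xi'|<|\xi_3|/8,\ |\xi|<3\}.
$$
To construct it, take a smooth eigenvector of $-i\xi\times$ with eigenvalue $|\xi|$ on a small ball, cut it off, and extend by $\hat W(-\xi)=\overline{\hat W(\xi)}$.

For a fixed small $\varepsilon\in(0,1)$, the data $\bar B_0+\varepsilon\lambda^{3/2-s}W(\lambda x)$ belong to $\mathcal E_N$ for all $n$. Let $B$ be corresponding solutions. From now on we use the normalization
$$
w=\lambda^s(B-\bar B),\qquad v=\mathsf Gw,\qquad \tau=mt .
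$$

We have $h(\xi)\ge\gamma(\lambda)^{1/2}$ for $|\xi|\le\lambda$, and $\|h(D)w(0)\|\le\gamma(\lambda)^{1/2}$. So Lemma 7 gives $\|\mathbf 1_{|D|\le\lambda}w\|\le C$. Also $\|w\|_{H^s}\le2N\lambda^s$. With (9), it follows that for all $t\le1/N$,
$$
\|w\|+\|v\|+m^{-1}\|\Lambda^bw\|\le C,\qquad \|\mathbf 1_{|D|\ge R\lambda}v\|\le CR^{1-s}\quad(R\ge1). \tag{10}
$$

We will choose $R\ge3$, then $\tau_*>0$, and then let $n\to\infty$. Constants $C$ are independent of all three. The symbols $o(1)$ and $O(1)$ refer to $n\to\infty$ with $R,\tau_*$ fixed, uniformly in $0\le\tau\le\tau_*$. For fields they refer to the $L^2$ norm.

With $\mathcal L=\bar B\cdot\nabla$, equation (8) reads
$$
\partial_\tau w=\mathcal Lv-(\nabla\bar B)v-m^{-1}V\cdot\nabla w-\nu m^{-1}\Lambda^bw+o(1). \tag{11}
$$

### 4.4. Cutoffs

**Frequency.** Let $\theta$ be smooth and nonincreasing, with $\theta=1$ on $(-\infty,1]$ and $\theta=0$ on $[2,\infty)$. Define
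$$
p_0(\xi)=\big(1-\theta(|\xi_3|)\big)\,\theta\big(8|\xi'|/|\xi_3|\big),\qquad p(\xi)=p_0(\xi)\,\theta(|\xi|/R),\qquad Z=(A^T\xi)\cdot\nabla_\xi .
$$
Put $P=p(D/\lambda)$ and $P'=(Zp)(D/\lambda)$.

Recall that $|A-\kappa A_0|<\kappa/16$. Where $|\xi'|\le|\xi_3|/4$, this gives $Z|\xi_3|\ge\kappa(2|\xi_3|-|\xi|/16)\ge0$. Where $|\xi'|\ge|\xi_3|/8$, it gives $Z|\xi'|\le\kappa(-|\xi'|+|\xi|/16)\le0$. Hence $Zp_0\ge0$, and
$$
p\,Zp\ge-C\,\mathbf 1_{R\le|\xi|\le2R}. \tag{12}
$$

If $\xi\in\operatorname{supp}p$, $z\in\mathbb C^3$ and $\xi\cdot z=0$, then $|z_3|\le|z|/4$. Therefore
$$
-\operatorname{Re}(Az\cdot\bar z)\ge\kappa\big(|z|^2-3|z_3|^2-\tfrac1{16}|z|^2\big)\ge\tfrac34\kappa|z|^2. \tag{13}
$$

**Space.** Put $\chi(x)=\theta(3+8\log|x|/\log m)$. It equals $1$ for $|x|\le m^{-1/4}$ and vanishes for $|x|\ge m^{-1/8}$. Moreover
$$
|x||\nabla\chi|\lesssim1/\log m,\qquad |\nabla\chi|\lesssim m^{1/4},\qquad |\nabla^2\chi|\lesssim m^{1/2}.
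$$
By (1) and (2), $\partial_t\bar B$ is bounded, so $|\bar B(t,x)|\le C(|x|+t)$. Also $\nabla\bar B$ is uniformly Hölder continuous in $x$, and hence, by interpolation, continuous in $(t,x)$. Since $t\le\tau_*/m$, we obtain
$$
\big\||\bar B||\nabla\chi|\big\|_\infty=o(1),\qquad \sup_{|x|\le2m^{-1/8}}|\nabla\bar B-A|=o(1). \tag{14}
$$

**Commutators.** Call $Q=q_n(D/\lambda)$ *admissible* if the symbols $q_n$ are bounded in $C^\infty$ and supported in a fixed compact subset of $\mathbb R^3\setminus\{0\}$. If $Q$ is admissible, then so are $Q\mathsf G$ and $m^{-1}Q\Lambda^b$, for large $n$. For admissible $Q$ we claim that
$$
\|[Q,\chi]\|+\|\mathcal L[Q,\chi]\|=o(1),\qquad \|[Q,V\cdot\nabla]\|=O(1),\qquad \|([P,\mathcal L]-P')\chi\|=o(1). \tag{15}
$$

The kernel of $[Q,\chi]$ is $\mathcal K_\lambda(x-y)(\chi(y)-\chi(x))$, so its norm is $O(m^{1/4}/\lambda)$. By Taylor's formula at $x$, the kernel of $\mathcal L[Q,\chi]$ is bounded, with $z=x-y$, by
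$$
|\bar B(x)||\nabla\chi(x)|\big(|\mathcal K_\lambda(z)|+|z||\nabla\mathcal K_\lambda(z)|\big)+Cm^{1/2}|z|^2|\nabla\mathcal K_\lambda(z)|.
$$
By (14), its norm is $o(1)+O(m^{1/2}/\lambda)$. This proves the first claim. The second is Lemma 4(b).

For the third, note that $\operatorname{tr}A=0$, so $(Ax)\cdot\nabla$ acts as $-Z$ on the Fourier side. Hence $[P,(Ax)\cdot\nabla]=P'$. With $U=\bar B-Ax$, the operator in question therefore has kernel
$$
\nabla\mathcal K_\lambda(x-y)\cdot(U(y)-U(x))\,\chi(y).
$$
For $y\in\operatorname{supp}\chi$ and $|x-y|\le m^{-1/8}$, (14) gives $|U(y)-U(x)|=o(1)|x-y|$. The remaining part has norm at most $C\int_{|z|>m^{-1/8}}|z||\nabla\mathcal K_\lambda|\,dz$, which is $o(1)$ because $\lambda m^{-1/8}\to\infty$. This proves (15).

### 4.5. The localized equation

Set
$$
u=P\chi w,\qquad g=\mathsf G\chi w .
$$
Then $\mathsf Gu=Pg$ and $\nabla\cdot g=0$. For scalar admissible $Q$ we have the identity $Q\chi v-Qg=[Q,\chi]v-[Q\mathsf G,\chi]w$. By (10) and (15),
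$$
Q\chi v=Qg+o(1),\qquad \mathcal LQ\chi v=\mathcal LQg+o(1). \tag{16}
$$

Apply $P\chi$ to (11). Using (10) and (14)–(16), the terms become
$$
\begin{aligned}
P\chi\mathcal Lv&=P\mathcal L\chi v+o(1)=\mathcal LP\chi v+P'\chi v+o(1)=\mathcal LPg+P'g+o(1),\\
P\chi(\nabla\bar B)v&=APg+o(1),\\
m^{-1}P\chi(V\cdot\nabla w)&=m^{-1}V\cdot\nabla u+o(1),\\
m^{-1}P\chi\Lambda^bw&=m^{-1}\Lambda^bu+o(1).
\end{aligned}
$$
The third line also uses $m^{-1}\|V\cdot\nabla\chi\|_\infty\lesssim m^{-3/4}$. The fourth is proved like (16), with $m^{-1}\Lambda^b$ in place of $\mathsf G$. Thus
$$
\partial_\tau u=\mathcal LPg+P'g-APg-m^{-1}V\cdot\nabla u-\nu m^{-1}\Lambda^bu+o(1). \tag{17}
$$

### 4.6. The virial inequality

Let $J(\tau)=\langle\mathsf Gu,u\rangle$. Then $J'=2\langle Pg,\partial_\tau u\rangle$, and $\|Pg\|=O(1)$.

The leading term cancels: $\langle Pg,\mathcal LPg\rangle=0$. For the transport term, choose an admissible $Q$ with real even scalar symbol and $QP=P$. Then
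$$
2\langle\mathsf Gu,V\cdot\nabla u\rangle=\langle[Q\mathsf G,V\cdot\nabla]u,u\rangle=O(1).
$$
Since $m\to\infty$, (17) gives
$$
J'=2\langle Pg,P'g\rangle-2\langle Pg,APg\rangle-2\nu m^{-1}\langle\mathsf Gu,\Lambda^bu\rangle+o(1). \tag{18}
$$

*First term.* Choose a scalar admissible $\tilde Q$ whose symbol takes values in $[0,1]$, equals $1$ on $R\lambda\le|\xi|\le2R\lambda$, and vanishes for $|\xi|\le R\lambda/2$. By (16), (15) and (10),
$$
\|\tilde Qg\|=\|\chi\tilde Qv\|+o(1)\le CR^{1-s}+o(1).
$$
By (12), the first term of (18) is at least $-C_0R^{2-2s}-o(1)$, with $C_0$ independent of $R,\tau_*,n$.

*Second term.* By (13), it is at least $\frac32\kappa\|Pg\|^2$.

*Third term.* The vector $\widehat{\mathsf Gu}(\xi)$ is orthogonal to $\xi$. Its length is $\mu(\xi)$ times the length of the component of $\hat u(\xi)$ orthogonal to $\xi$. Hence
$$
|\widehat{\mathsf Gu}\cdot\overline{\hat u}|\le\mu^{-1}|\widehat{Pg}|^2 .
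$$
The spectrum of $u$ lies in $\lambda\le|\xi|\le2R\lambda$. With (9), this yields
$$
|J|\le2R\|Pg\|^2,\qquad m^{-1}|\langle\mathsf Gu,\Lambda^bu\rangle|\le d\,\|Pg\|^2,\qquad d:=\sup_{\lambda\le|\xi|\le2R\lambda}\frac{|\xi|^b}{m\mu(\xi)} .
$$
In case (i), $d\le(2R)^{1+b}\lambda^b/m\to0$. In case (ii), $d=1$ and $2\nu<\kappa$. So $2\nu d\le\kappa$ for large $n$ in both cases.

Combining the three bounds,
$$
J'\ge\frac\kappa2\|Pg\|^2-C_0R^{2-2s}-o(1)\ge\frac\kappa{4R}\Big(J-\frac{4C_0}\kappa R^{3-2s}\Big)-o(1). \tag{19}
$$

At $\tau=0$ we have $w=\varepsilon\lambda^{3/2}W(\lambda x)$. Thus $\chi w=w+o(1)$, $Pw=w$ and $\mathsf Gw=\mu(D)w$ at that time. Since $\mu\ge1/3$ on the spectrum of $w(0)$, we get $J(0)\ge\varepsilon^2/3-o(1)$.

Fix $R$ so large that $4C_0R^{3-2s}/\kappa<\varepsilon^2/8$. For any fixed $\tau_*$ and all large $n$, we have $\tau_*/m\le1/N$ and $J(0)\ge\varepsilon^2/4$, and (19) gives $J'\ge\frac\kappa{4R}(J-\varepsilon^2/8)$ on $[0,\tau_*]$. Therefore
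$$
J(\tau_*)\ge\frac{\varepsilon^2}8\,e^{\kappa\tau_*/(4R)}.
$$
But (9) and (10) give $J\le2R\|w\|^2\le CR$, with $C$ independent of $\tau_*$. This is a contradiction for large $\tau_*$. Proposition 8 and Theorem 2 follow. ∎

## 5. Proof of Theorem 3

Put $\delta=\varepsilon/4$. Since $s>1$, we can fix $K>1$ with
$$
2^{-1/2}\,4^{-s}\,\delta K^{s-1}>1/\varepsilon. \tag{20}
$$

### Step 1. Axisymmetric solutions

Let $r=(x_1^2+x_2^2)^{1/2}$ and $\Omega=(-x_2,x_1,0)$. Consider data $q_0\Omega$, where $q_0=q_0(r,x_3)$ belongs to $C_c^\infty(\{r>0\})$. By Theorem 1, the solution lies in every $H^k$ throughout its lifespan.

For $O\in O(3)$, equation (1) is invariant under
$$
B\mapsto(\det O)\,OB(O^{-1}\cdot),\qquad V\mapsto OV(O^{-1}\cdot).
$$
By uniqueness, the flow $\Phi_t$ of $V$ commutes with every $O$ that fixes $e_3$. If $q_0$ is odd in $x_3$, it also commutes with reflection in the plane $\{x_3=0\}$.

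Put $\Psi_t=\Phi_t^{-1}$. Cauchy's formula $B(t,\Phi_t)=\nabla\Phi_t\,B(0)$ and the identity $\nabla\Phi_t\,\Omega=\Omega\circ\Phi_t$ give
$$
B=q\Omega,\qquad q=q_0\circ\Psi_t .
$$
Since $W^{1,\infty}\subset\dot{\mathcal B}^{2-a}_{\infty,\infty}$, Theorem 1(ii) implies:

**(E)** The solution continues as long as $\|q\|_{W^{1,\infty}}$ and $\sup_{\operatorname{supp}q}r$ stay bounded.

### Step 2. Large deformation from small data

Fix a nonzero axisymmetric $q_*\in C_c^\infty(\{r>0,\ 1<|x|<2\})$ that is odd in $x_3$ and satisfies $x_3q_*\le0$. Put $B_*=q_*\Omega$ and
$$
\bar B_0=\bar q_0\Omega=M^{-3/4}\sum_{n=1}^M2^{-n(2-a)}B_*(2^nx).
$$
The $n$-th summand $f^{(n)}$ satisfies $2^{js_a}\|\Delta_jf^{(n)}\|\lesssim2^{-|j-n|}$ and $\|f^{(n)}\|\lesssim 2^{-ns_a}$. Hence $\|\bar B_0\|_{H^{s_a}}\lesssim M^{-1/4}$.

Let $\bar B=\bar q\Omega$, $\bar V$, $\Phi$ and $\Psi$ refer to this datum. The kernel of $\Lambda^{-a}$ is a positive multiple of $|x|^{a-3}$. Differentiating it twice and using $x_3\bar q\le0$, we find
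$$
\partial_3\bar V^3(t,0)=c_a\mathcal I(\bar q(t)),\qquad \mathcal I(q):=\int r^2|x_3||x|^{a-7}|q|\,dx,\qquad c_a>0 .
$$
By scaling, $\mathcal I(\bar q_0)=M^{1/4}\mathcal I(q_*)$.

Suppose $\|\nabla\Psi_t\|_\infty\le K$ on $[0,t_1]$. The flow preserves volume, so $\|\nabla\Phi_t\|_\infty\le K^2$. It preserves the axis, the plane $\{x_3=0\}$ and the origin, and so multiplies the distances to them by factors in $[K^{-1},K^2]$. Hence $\mathcal I(\bar q(t))\ge K^{-15}\mathcal I(\bar q_0)$, and
$$
K^2\ge\partial_3\Phi^3_{t_1}(0)=\exp\int_0^{t_1}\partial_3\bar V^3(t,0)\,dt\ge\exp\big(cK^{-15}M^{1/4}t_1\big).
$$
By (E), the solution cannot break down while $\|\nabla\Psi_t\|_\infty\le K$. So for large $M$ we have $\|\bar B_0\|_{H^s}<\varepsilon/2$, and there is $t_*\in(0,\varepsilon)$ such that $\bar B$ is smooth on $[0,t_*]$ and
$$
\|\nabla\Psi_{t_*}\|_\infty=K .
$$
Fix such an $M$. Constants below may depend on $\bar B$, but not on the large parameter $\lambda$.

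### Step 3. The perturbation

Off the axis, $\nabla\Psi_{t_*}$ is block diagonal in cylindrical frames. It has a meridional $2\times2$ block and the azimuthal entry $(r\circ\Psi_{t_*})/r$. Integrating from the axis shows that the azimuthal entry is at most $\sup|\nabla(r\circ\Psi_{t_*})|$. So the supremum of the norm of the meridional block is $K$.

We can therefore choose $\varphi_0=c_1r+c_2x_3$ with $c_1^2+c_2^2=1$, and a real axisymmetric $h_0\in C_c^\infty(\{r>0\})$ with $\|rh_0\|=1$, such that $\varphi(t)=\varphi_0\circ\Psi_t$ satisfies
$$
|\nabla\varphi(t_*)|>K/2\quad\text{on }\Phi_{t_*}(\operatorname{supp}h_0). \tag{21}
$$

Let $B=(\bar q+p)\Omega$ be the solution with
$$
p(0)=\delta\lambda^{-s}h_0\cos(\lambda\varphi_0).
$$
Interpolation between $L^2$ and $H^3$ gives $\|p(0)\Omega\|_{H^s}\le2\delta$ for large $\lambda$. Hence $\|B(0)\|_{H^s}<\varepsilon$. With $v=V[p\Omega]$,
$$
\partial_tp+(\bar V+v)\cdot\nabla p+v\cdot\nabla\bar q=0. \tag{22}
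$$

Choose a finite $\ell>3$ with $s>1+3/\ell$, and put $E=\|p\|_\ell+\lambda^{-2}\|\nabla^2p\|_\ell$. Then $E(0)\lesssim\lambda^{-s}$.

As long as $\|v\|_\infty\le1$ and $t\le t_*$, the support of $p$ stays in a fixed ball. On fields supported in that ball, $V[\cdot]$ is bounded in $L^2$ and in $L^\ell$. For $a=1$ this is the Calderón–Zygmund theorem. For $1<a\le2$ it follows from Young's inequality, since the kernel is $O(|x|^{a-4})$. Interpolation and the rescaled Sobolev inequality now give, for $f=p$ and $f=v$,
$$
\|\nabla^kf\|_\ell\lesssim\lambda^kE\quad(k\le2),\qquad \|f\|_{W^{1,\infty}}\lesssim\lambda^{1+3/\ell}E .
$$

From (22) we get $\frac d{dt}\|p\|_\ell\lesssim\|v\|_\ell$ and
$$
\tfrac d{dt}\|\nabla^2p\|_\ell\lesssim(1+\|\nabla v\|_\infty)\|\nabla^2p\|_\ell+\|\nabla p\|_\ell+\|\nabla^2v\|_\ell\|\nabla p\|_\infty+\|v\|_{W^{2,\ell}} .
$$
Thus $E'\lesssim(1+\lambda^{1+3/\ell}E)E$. Since $\lambda^{1+3/\ell-s}\to0$, a continuity argument and (E) show that, for large $\lambda$, $B$ is smooth on $[0,t_*]$ and
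$$
E\lesssim\lambda^{-s},\qquad \|p\|_{W^{1,\infty}}+\|v\|_{W^{1,\infty}}=o(1),\qquad \|v\cdot\nabla p\|=o(\lambda^{-s}). \tag{23}
$$

### Step 4. Growth

We use a standard fact. Let $F=he^{i\lambda\varphi}$ with $h$ smooth and compactly supported. Let $\mathfrak m$ be a bounded symbol that is smooth near $\nabla\varphi(\operatorname{supp}h)$. Then
$$
\mathfrak m(D/\lambda)F=\mathfrak m(\nabla\varphi)F+o(1)\quad\text{in }L^2, \tag{24}
$$
uniformly for smooth families indexed by $t\in[0,t_*]$.

For $\mathfrak m\in C_c^\infty$, write the left side as $\int\check{\mathfrak m}(z)F(\cdot-z/\lambda)\,dz$. For each $z$ we have $\|F(\cdot-z/\lambda)-e^{-iz\cdot\nabla\varphi}F\|\to0$, so dominated convergence gives (24). In general, apply this case to $\psi$ and $\mathfrak m\psi$, where $\psi\in C_c^\infty$ equals $1$ on $\nabla\varphi(\operatorname{supp}h)$ and is supported where $\mathfrak m$ is smooth.

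Let $Sf=V[f\Omega]\cdot\nabla\bar q$. This operator is bounded on $L^2$ functions supported in a fixed ball. Since $\nabla\varphi\ne0$ off the axis, (24) gives $SF=i\omega F+o(1)$ for $h$ supported off the axis, where $\omega$ is the real function
$$
\omega=-\frac{(\nabla\varphi\times\Omega)\cdot\nabla\bar q}{|\nabla\varphi|}\quad(a=1),\qquad \omega=0\quad(a>1).
$$
For $a>1$ we used that $F\Omega$ is, up to $o(1)$, at frequencies $\sim\lambda$, where $V[\cdot]$ has norm $O(\lambda^{1-a})$. The error is harmless because $V[\cdot]$ maps $L^2$ to $L^2+L^\infty$.

Solve $\partial_th+\bar V\cdot\nabla h+i\omega h=0$ with $h(0)=h_0$. Then $|h|=|h_0|\circ\Psi_t$. Put $\tilde p=\delta\lambda^{-s}\operatorname{Re}(he^{i\lambda\varphi})$. By construction and by (22)–(23), both $\tilde p$ and $p$ solve
$$
(\partial_t+\bar V\cdot\nabla+S)f=o(\lambda^{-s})\quad\text{in }L^2,
$$
with the same initial value. Gronwall's inequality gives $\|p-\tilde p\|=o(\lambda^{-s})$ on $[0,t_*]$.

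At $t=t_*$, apply (24) with $\mathfrak m=\mathbf 1_{|\xi|\ge K/4}$, as (21) permits. Since $\bar B(t_*)\in C_c^\infty$,
$$
\|\mathfrak m(D/\lambda)B(t_*)\|=\|\tilde p(t_*)\Omega\|+o(\lambda^{-s})=\delta\lambda^{-s}\big(2^{-1/2}\|rh(t_*)\|+o(1)\big).
$$
The last equality uses $\int r^2h^2e^{2i\lambda\varphi}dx\to0$, which holds because the phase is nonstationary.

Finally, $r\circ\Phi_{t_*}\ge r/K$, so $\|rh(t_*)\|\ge1/K$. Hence
$$
\liminf_{\lambda\to\infty}\|B(t_*)\|_{H^s}\ge\Big(\frac K4\Big)^s\frac{\delta}{\sqrt2\,K}>\frac1\varepsilon
$$
by (20). ∎
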